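\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\ovl}{\overline}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
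\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fundamental groups and the \'etale Brauer--Manin obstruction]{Fundamental groups and the \'etale Brauer--Manin obstruction for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be the fundamental group of a smooth complex projective variety, and suppose that $\pi$ has a complex linear representation with infinite image. We prove that $\pi$ is the fundamental group of a smooth projective surface over a number field with no rational point and with infinite \'etale Brauer--Manin set. For $\pi=\Symp_{2g}(\ZZ)$, $g\geq3$, the number field can be prescribed. Thus over every number field the \'etale Brauer--Manin obstruction is insufficient for a surface all of whose finite \'etale covers have trivial Albanese variety.
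\end{abstract}

\maketitle

\section*{Introduction}

The rational points of a smooth projective variety $X$ over a number field $k$ lie in the \'etale Brauer--Manin set $X(\A_k)^{\et,\Br}\subset X(\A_k)$, which Skorobogatov \cite{Sk} defined by applying Manin's obstruction to finite \'etale covers of $X$. Poonen \cite{P2} found threefolds for which this set is non-empty although $X(k)$ is empty. Harpaz and Skorobogatov \cite{HS} then found surfaces with this property over every number field. Further examples are in \cite{CPS, BN, Wu}. All of them are fibred over a curve of positive genus. Smeets \cite{Sm} constructed fourfolds with trivial Albanese variety, but these acquire such a fibration on a finite \'etale cover.

This raises the question of which fundamental groups a counterexample can have. One expects no restriction. However, simply connected examples over number fields are known only conditionally, on Lang's conjectures \cite{SW, P1} or on the $abc$ conjecture \cite{Sm}. (For function fields see \cite{KPS}.)

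In this paper we prove that {\em every fundamental group of a smooth complex projective variety that has a complex linear representation with infinite image is the fundamental group of a smooth projective surface $X$ over a number field $k$ with $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}$ infinite} (Theorem \ref{main}). We also show that {\em over every number field, and for every $g\geq3$, there is such a surface with fundamental group $\Symp_{2g}(\ZZ)$} (Theorem \ref{every}). The latter surface has $H_1(X(\CC),\ZZ)=0$, and all its finite \'etale covers have trivial Albanese variety. This strengthens both the main theorem of \cite{HS} and the unconditional theorem of \cite{Sm}. We do not settle the case of finite groups, see Remark \ref{limits}.

Both theorems come from one construction, given in Section \ref{HP}, which uses the singular curve of Harpaz and Skorobogatov. Its input is a variety $Y$ with a rational point $y$ that cannot be approached by rational points from some adelic direction. This is much weaker than the finiteness of $Y(k)$, and in Section \ref{WA} we deduce it, over a suitable number field, from the hypothesis on the fundamental group alone. As in the work of Kim \cite{Ki} and of Lawrence and Venkatesh \cite{LV}, we compare the local and the global Galois representations attached to a point. The difficulty is that our local systems need not be defined over any number field. We therefore use all $3$-adic local systems of a given rank at once. Section \ref{Sen} shows that one of them has non-zero Sen operator, and Section \ref{loc} describes the Galois representations at points close to $y$ to first order. A point over a quadratic extension that approaches $y$ from a well chosen direction then produces a cubic field with prescribed local behaviour. The Davenport--Heilbronn theorem shows that there are too few such fields. Controlling rational points by the choice of an extension is in the spirit of Mazur and Rubin \cite{MR}.

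A variety is called {\em nice} if it is smooth, projective and geometrically integral. Number fields are subfields of $\ovl\QQ\subset\CC$. We write $\Gamma_k$ for the absolute Galois group of $k$, and $\ovl Y=Y\times_k\bar k$. Representations are finite-dimensional.

\section{The Sen operator of a local system} \label{Sen}

Let $p$ be a prime and let $Z$ be a smooth rigid space over $\CC_p$. By a local system we mean a lisse \'etale sheaf $\LL$ with coefficients in $\ZZ_p$ or $\ovl\QQ_p$. Tensoring over the coefficient ring with the completed structure sheaf gives a vector bundle $\LL\otimes\hO$ on the pro-\'etale site of $Z$. We use the following facts.

\smallskip

(F1) The pullback of vector bundles from $Z$ to the pro-\'etale site is fully faithful. If $Z$ is proper, then $H^i(Z,\LL)\otimes\CC_p=H^i(Z,\LL\otimes\hO)$. See \cite[Cor.~6.19, Thm.~5.1]{Sch}.

(F2) There is a Higgs field $\theta:\LL\otimes\hO\to\LL\otimes\hO\otimes\Omega^1_Z(-1)$, the {\em geometric Sen operator}, which is functorial in $\LL\otimes\hO$ and $Z$. It is zero if and only if $\LL\otimes\hO$ is the pullback of a vector bundle on $Z$. See \cite{RC} and \cite[Thm.~4.8]{He}.

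(F3) \'Etale locally on $Z$, the pair $(\LL\otimes\hO,\theta)$ becomes isomorphic, over the perfectoid tower of a toric chart, to the pullback of a Higgs bundle, namely the one given by the local $p$-adic Simpson correspondence. See \cite[\S3]{F2} and \cite[\S4]{He}.

\smallskip

We need the explicit form of (F3) on the torus $\TT$ given by $|T_1|=\dots=|T_d|=1$. Put $R=\OO_{\CC_p}\langle T_i^{\pm1}\rangle$ and $R_\infty=\OO_{\CC_p}\langle T_i^{\pm1/p^\infty}\rangle$. Let $\gamma_1,\ldots,\gamma_d$ be the standard generators of the group of the tower $\TT_\infty\to\TT$. If a $\ZZ_p$-local system $\LL$ of rank $n$ is trivial modulo a sufficiently high fixed power of $p$, then the $R_\infty$-module $H^0(\TT_\infty,\LL\otimes\hO^+)$ has a basis in which $\gamma_i$ acts by a matrix $A_i\in1+p^2\Mat_n(R)$. Up to a normalising constant, which we ignore, $\theta=\sum_i\log(A_i)\,dT_i/T_i$.

\begin{lem} \label{small}
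$(i)$ If $Z$ is projective and $\theta\neq0$, then the $\CC_p$-points at which $\theta$ vanishes form a proper Zariski closed subset.

$(ii)$ Let $m$ be large. If a $\ZZ_p$-local system on $\TT$ is trivial modulo $p^{m+1}$, then $A_i\equiv1\bmod p^m$ for all $i$.
\end{lem}
\begin{proof}
By (F3) the zero locus in $(i)$ is \'etale locally the zero locus of a section of a vector bundle. So it is a proper closed analytic subset, and it is algebraic by GAGA.

In $(ii)$, since $\TT_\infty$ is affinoid perfectoid, the trivialisation of $\LL/p^m$ lifts to a basis of $H^0(\TT_\infty,\LL\otimes\hO^+)$. This basis is invariant modulo $p^m$. Comparing the two bases we get $B\in\GL_n(R_\infty)$ with $A_i\gamma_i(B)\equiv B\bmod p^m$. Let $B_0\in\Mat_n(R)$ be the sum of the terms of $B$ with integral exponents. Then $A_iB_0\equiv B_0\bmod p^m$. Every other monomial is multiplied by some $\gamma_i$ by a root of unity $\zeta\neq1$, and $\zeta-1$ divides $p$. Hence the congruences $\gamma_i(B)\equiv B\bmod p^2$ give $B\equiv B_0\bmod p$. Thus $B_0$ is invertible, and $(ii)$ follows.
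\end{proof}

For the rest of this section $Y$ is a nice variety over a number field $k_0$, and $\pi=\pi_1(Y(\CC))$. We call a representation of $\pi$ over $\ovl\QQ_p\simeq\CC$ {\em \'etale} if it comes from a local system on $\ovl Y$.

\begin{lem} \label{rigid}
Suppose that $H^1(\ovl Y,V)=0$ for every semisimple $\ovl\QQ_p$-local system $V$. Then $\pi$ has finitely many irreducible complex representations of each rank, and $H^1(\pi,V)=0$ for every complex representation $V$. Moreover, for every prime $p'$ all representations of $\pi$ over $\ovl\QQ_{p'}$ are semisimple and \'etale.
\end{lem}
\begin{proof}
The case of trivial $V$ shows that $\pi$ has finitely many characters. An irreducible \'etale representation $V$ satisfies $H^1(\pi,\End V)=0$, so it is an isolated point of the character variety. Hence there are finitely many of these in each rank $r$. De Jong and Esnault \cite[Thm.~1.4]{dJE} proved that if $\pi$ has infinitely many irreducible complex representations of rank $r$ with a given determinant of finite order, then it has infinitely many irreducible \'etale ones of rank $r$ over $\ovl\QQ_p$. So there are only finitely many irreducible complex representations $V_1,\ldots,V_N$ of rank $r$.

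We now use the counting argument of Esnault and Groechenig \cite{EG}. The $V_i$ are defined over a number field, so they give $\ell$-adic local systems on $\ovl Y$ for some large $\ell$. Choose a place of good reduction whose residue characteristic is prime to $\ell p'$ and to the orders of the profinite monodromy groups. By specialisation \cite[X]{SGA1}, the $V_i$ are exactly the irreducible $\ell$-adic local systems of rank $r$ on the geometric special fibre. Frobenius permutes them, so they descend to a finite field, with determinants of finite order. By \cite{La, Dr} they are pure of weight $0$ and have $p'$-adic companions $V_i'$. By \cite{De} the $V_i'$ are geometrically semisimple, and the dimension of the geometric $H^0$ of a pure sheaf on a nice variety is determined by its $L$-function. Applying this to $V_i^\vee\otimes V_j$ we see that the $V_i'$ are geometrically irreducible and pairwise non-isomorphic. They give $N$ distinct irreducible \'etale representations of $\pi$ of rank $r$ over $\ovl\QQ_{p'}$, that is, all of them.

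Taking $p'=p$ we get $H^1(\pi,V)=0$ for all irreducible $V$, hence for all $V$. In particular all extensions of representations split.
\end{proof}

The next result is a $p$-adic counterpart of the theorem of Brunebarbe, Klingler and Totaro on symmetric differentials \cite{BKT}.

\begin{thm} \label{nonzero}
Suppose that $\pi$ has a complex representation with infinite image. Then for every prime $p$ and every embedding $\iota:\ovl\QQ\to\CC_p$, some $\ZZ_p$-local system on $\ovl Y$ has non-zero Sen operator on $Z=\ovl Y\times_\iota\CC_p$.
\end{thm}
\begin{proof}
Suppose not. Passing to direct summands and using (F2), we find that for every $\ovl\QQ_p$-local system $V$ the sheaf $V\otimes\hO$ is the pullback of a vector bundle $\EE_V$ on $Z$.

We first check the hypothesis of Lemma \ref{rigid}. Let $V$ be semisimple and let $c\in H^1(Z,V)$ be non-zero. By the hard Lefschetz theorem for semisimple local systems \cite[\S2]{Si} and Poincar\'e duality, there is $c'\in H^1(Z,V^\vee)$ such that $c\cup c'$ is non-zero on a smooth complete intersection curve $C\subset Z$. The class $c$ defines an extension $V_c$ of $\ovl\QQ_p$ by $V$. Its tensor product with $\hO$ is the pullback of the extension $\EE_{V_c}$ of $\OO$ by $\EE_V$. So the image of $c$ in $H^1(Z,V\otimes\hO)$ comes from $H^1(Z,\EE_V)$, and similarly for $c'$. Then the image of $c\cup c'$ in $H^2(C,\hO)$ comes from $H^2(C,\OO)=0$. This contradicts (F1). Thus Lemma \ref{rigid} applies.

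Next, $\EE_V$ is numerically flat, that is, $\EE_V$ and its dual are nef (cf.\ \cite{Wue}). Indeed, let $f:C\to Z$ be a morphism from a smooth projective connected curve. If $f^*\EE_V$ had a line subbundle of positive degree, then some $f^*\EE_V^{\otimes m}$ would have a non-zero section with a zero. But by (F1) its space of sections is $H^0(C,f^*V^{\otimes m})\otimes\CC_p$, which injects into every fibre. The same applies to $V^\vee$.

Choose an isomorphism $\CC_p\simeq\CC$ over $\ovl\QQ$. By \cite[Thm.~1.18]{DPS} a numerically flat bundle on $Y(\CC)$ is an iterated extension of unitary flat bundles. For a unitary representation $U$, Hodge theory shows that $H^1(Y(\CC),U\otimes\OO)$ is a summand of $H^1(\pi,U)=0$. So these extensions split, and $\EE_V$ is a unitary flat bundle.

Let $V$ range over the $N$ irreducible representations of a given rank, all of which are \'etale. By (F1) we have $\Hom(\EE_V,\EE_{V'})=\Hom(V,V')\otimes\CC_p$. Hence the bundles $\EE_V$ come from $N$ distinct irreducible unitary representations of that rank. Therefore every irreducible complex representation of $\pi$ is unitary, and then so is every complex representation.

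Finally, by Lemma \ref{rigid} any representation is defined over a number field. Its restriction of scalars to $\QQ$ preserves a $\ZZ_{p'}$-lattice for every $p'$, and so preserves a $\ZZ$-lattice, because $\pi$ is finitely generated. Being unitary, it has finite image. This contradicts the hypothesis.
\end{proof}

\begin{cor} \label{point}
Under the same hypothesis, for every prime $p$ there are $n\geq1$ and $y\in Y(\ovl\QQ)$ such that for every $\iota:\ovl\QQ\to\CC_p$ some $\ZZ_p$-local system of rank $n$ on $\ovl Y$ has $\theta(y)\neq0$ with respect to $\iota$.
\end{cor}
\begin{proof}
The group $\Gamma_{k_0}$ permutes the local systems on $\ovl Y$, and has finitely many orbits on the embeddings $\iota$. So, after adding trivial summands, one rank $n$ works for all $\iota$ in Theorem \ref{nonzero}. Let $Z_\iota\subset\ovl Y$ be the Zariski closure of the set of $\ovl\QQ$-points at which all Sen operators of rank $n$ vanish with respect to $\iota$. By Lemma \ref{small}~$(i)$ we have $Z_\iota\neq\ovl Y$. The sets $Z_\iota$ form finitely many Galois orbits, and each orbit is finite. We take $y$ outside their union.
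\end{proof}

\section{Galois representations at nearby points} \label{loc}

In this section $p$ is odd. Let $F\subset\CC_p$ be a complete subfield containing all $p$-power roots of unity, and fix an isomorphism $\ZZ_p(1)\simeq\ZZ_p$. Let $\DD_j$ be the polydisc $|t_1|,\ldots,|t_d|\leq|p|^j$ over $F$. We write $\pi_1(\DD_j)$ for the \'etale fundamental group of its ring of functions, based at the origin. The origin gives a section $\Gamma_F\to\pi_1(\DD_j)$. For a function $f$ on $\DD_j$ with $|f|\leq1$ let
$$\kappa(f):\pi_1(\DD_j)\to\ZZ_p$$
be the Kummer character of the unit $\exp(pf)$. It is additive in $f$. We apply $\kappa$ to matrices entry by entry.

The following lemma is an elementary form of the principle that the Sen operator is a derivative, cf.\ \cite{Ho}.

\begin{lem} \label{disc}
Let $\rho:\pi_1(\DD_6)\to\GL_n(\ZZ_p)$ be a continuous homomorphism which is trivial modulo $p^9$ and trivial on $\Gamma_F$. Then there is a matrix $a$ of linear forms in $t_1,\ldots,t_d$ with coefficients in $\OO_F$ such that
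\begin{equation}
\rho\equiv1+\kappa(a)\bmod p^{3m-1}\quad\text{on }\pi_1(\DD_{2m}),\text{ for all }m\geq3. \label{e1}
\end{equation}
If the Sen operator of $\rho$ is non-zero at the origin, then $a\neq0$.
\end{lem}
\begin{proof}
We construct matrices $a_m$ of integral linear forms such that $\rho\equiv1+\kappa(a_m)\bmod p^{3m}$ on $\pi_1(\DD_{2m})$, starting with $a_3=0$. Suppose that $a_m$ is given. On $\DD_{2m}$ it is divisible by $p^{2m}$, so there $\rho\equiv1\bmod p^{2m}$, and $\rho-1$ is additive modulo $p^{4m}$. As $4m\geq3m+3$, each entry of
$$p^{-3m}\big(\rho-1-\kappa(a_m)\big)\bmod p^3$$
is a character $\pi_1(\DD_{2m})\to\ZZ/p^3$, trivial on $\Gamma_F$. The Tate algebra is factorial, so this is the Kummer character of a unit $u$ with $u(0)=1$. Such a unit has norm $1$. Its linear part $u_1$ has coefficients in $p^{-2m}\OO_F$, and its part of degree $i$ is divisible by $p^{2i}$ on $\DD_{2m+2}$. Hence on $\DD_{2m+2}$ we have $\log u\equiv u_1\bmod p^4$, and our character equals $\kappa(u_1/p)$ modulo $p^3$. We obtain $a_{m+1}$ by adding $p^{3m-1}u_1$ to the corresponding entry of $a_m$.

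The coefficients of $a_{m+1}-a_m$ lie in $p^{m-1}\OO_F$. So the $a_m$ converge, and the limit $a$ satisfies (\ref{e1}).

If $a=0$, then $\rho$ is trivial modulo $p^{3m-1}$ on $\DD_{2m}$. Apply Lemma \ref{small}~$(ii)$ to the torus in $\DD_{2m}$ with coordinates $T_i=1+p^{-2m}t_i$. It shows that at the origin the coefficient of $dt_i$ in $\theta$ lies in $p^{m-2}\Mat_n(\OO_{\CC_p})$. This holds for all large $m$, so $\theta$ vanishes there.
\end{proof}

Let $Y$ be a nice variety of dimension $d$ over a field $E$ of characteristic $0$. Fix $y\in Y(E)$, local parameters $t=(t_1,\ldots,t_d)$ at $y$, and an integer $n\geq1$. Let $\RR$ be the set of all continuous homomorphisms $\pi_1(\ovl Y,y)\to\GL_n(\ZZ_p)$. Let $P$ be the quotient of $\pi_1(\ovl Y,y)$ by the intersection of their kernels. For $j\geq1$ put
$$P_j=\{\gamma\in P:\ \rho(\gamma)\equiv1\bmod p^j\text{ for all }\rho\in\RR\}.$$
Since $P$ is topologically finitely generated, the $P_j$ are open characteristic subgroups. The group $P_1$ is a pro-$p$ group, and $[P_1,P_j]\subset P_{j+1}$.

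The group $\Aut(P)$ acts on $\RR$, hence on the $\FF_p$-vector space $M$ of all maps $\RR\to\Mat_n(\FF_p)$. We have equivariant injective homomorphisms
$$P_j/P_{j+1}\to M,\qquad\gamma\mapsto\big(\rho\mapsto p^{-j}(\rho(\gamma)-1)\bmod p\big).$$

\begin{define}
Let $\phi:H\to P_1$ be a non-trivial homomorphism, and let $j$ be maximal with $\phi(H)\subset P_j$. The {\em leading term} of $\phi$ is the non-zero homomorphism $H\to P_j/P_{j+1}\to M$.
\end{define}

A leading term has at most $|P/P_1|$ conjugates under $P$, and its image lies in a finite $\Aut(P)$-stable subspace. Its restriction to a subgroup $H'\subset H$ is either zero or the leading term of $\phi|_{H'}$.

The point $y$ gives an action of $\Gamma_E$ on $P$ and a surjection $\pi_1(Y,y)\to P\rtimes\Gamma_E$. By \cite[\S5.2]{DDMS} the group $\Aut(P)$ has an open pro-$p$ subgroup. So the following condition holds after a finite extension of $E$:
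\begin{equation}
\mu_p\subset E,\text{ and }\Gamma_E\text{ acts on }P\text{ through a pro-}p\text{ group, trivially on }P/P_1. \label{e2}
\end{equation}
A point $x$ of $Y$ over a finite extension $E'/E$, together with an \'etale path from $y$ to $x$ in $\ovl Y$, gives a section
$$\Gamma_{E'}\to P\rtimes\Gamma_E,\qquad g\mapsto(\phi_x(g),g).$$
On a subgroup that acts trivially on $P$ the cocycle $\phi_x$ is a homomorphism, and a change of path conjugates it by an element of $P$.

\begin{define}
Let $E'\supset E$ be a finite extension of $\QQ_\ell$, for any prime $\ell$. Use $t$ to identify a neighbourhood of $y$ in $Y(E')$ with a neighbourhood of $0$ in $E'^d$. A {\em sector} at $y$ is a subset of this neighbourhood of the form $\bigcup_{j\geq j_0}\ell^jB$, where $B\subset E'^d$ is non-empty, compact and open.
\end{define}

Now let $E$ be a finite extension of $\QQ_p$ satisfying (\ref{e2}). We write $E'$ for its unramified quadratic extension and $E_\infty$ for its maximal pro-$p$ extension, and put $N_E=\Gamma_{E'E_\infty}$. Call $E$ {\em good} if there are a sector $\Sigma\subset Y(E')$ and a homomorphism $c:N_E\to M$ with the following property: for each $x\in\Sigma$, some conjugate of $\phi_x|_{N_E}$ is a non-trivial homomorphism to $P_1$ with leading term $c$.

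\begin{prop} \label{good}
Suppose that some $\rho\in\RR$ has $\theta(y)\neq0$. Then all sufficiently large finite extensions of $E$ inside $E_\infty$ are good.
\end{prop}
\begin{proof}
Replacing $E$ by such an extension changes neither $E_\infty$ nor $N=N_E$. Let $F$ be the completion of $E_\infty$. Each $\rho\in\RR$ extends to a representation of $\pi_1(Y_F,y)$ that is trivial on $\Gamma_F$. The finite \'etale cover of $Y$ given by $P_9\rtimes\Gamma_E$ has an $E$-point above $y$, so it has a section over a small polydisc around $y$. After rescaling $t$ by a power of $p$, Lemma \ref{disc} therefore applies to all $\rho\in\RR$ simultaneously. It gives matrices $a_\rho$, not all zero.

Let $\mathfrak o$ be the ring of integers of $E'F$. For $b\in\mathfrak o$ let $\kappa(b)\in\Hom(N,\ZZ_p)$ be the Kummer character of $\exp(pb)$. This additive map is not zero. Indeed, take a non-zero $b\in\OO_{E'}$ whose trace to $E$ is zero. The class of $\exp(pb)$ in $H^1(E',\ZZ_p(1))$ is non-zero, and the generator of $\Gal(E'/E)$ acts on it by $-1$. This generator acts trivially on $H^1(\Gal(E'E_\infty/E'),\ZZ_p(1))$, which is the kernel of the restriction to $N$. Since $p$ is odd, $\kappa(b)\neq0$.

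The group $\Hom(N,\ZZ_p)$ is torsion-free, so $\kappa$ is non-zero on every non-zero ideal of $\mathfrak o$. Hence $\kappa(a_\rho(\xi))\neq0$ for some $\rho\in\RR$ and $\xi\in\mathfrak o^d$. By continuity we can take $\xi$ with coordinates in $E'E_\infty$. After enlarging $E$ inside $E_\infty$ we have $\xi\in\OO_{E'}^d$.

Let $p^e$ be the highest power of $p$ that divides $\kappa(a_\rho(\xi))$ for all $\rho\in\RR$. Define a non-zero homomorphism $c:N\to M$ by
$$c(g)(\rho)=p^{-e}\kappa(a_\rho(\xi))(g)\bmod p.$$
Put $B=\xi+p^{e+1}\OO_{E'}^d$. Let $x\in p^jB$, and choose the path from $y$ to $x$ inside $\DD_{2m}$, where $m=\lfloor j/2\rfloor$. For large $j$ we have $3m-1\geq j+e+1$, and (\ref{e1}) gives
$$\rho\circ\phi_x\equiv1+p^j\kappa(a_\rho(\xi))\bmod p^{j+e+1}\quad\text{on }N,\text{ for all }\rho\in\RR.$$
Thus $\phi_x(N)\subset P_{j+e}$, and the leading term of $\phi_x|_N$ is $c$.
\end{proof}

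\section{Weak approximation} \label{WA}

We need the following kind of failure of weak approximation.

\begin{define}
Let $Y$ be a nice variety over a number field $k$, and let $y\in Y(k)$. We say that $Y(k)$ has a {\em gap} at $y$ if there are local parameters at $y$ over $k$, a finite set $T$ of finite places, and sectors $\Sigma_w\subset Y(k_w)$ at $y$ for $w\in T$, such that no $k$-point lies in all the $\Sigma_w$.
\end{define}

\begin{lem} \label{nondense}
If $Y(k)$ is not Zariski dense, it has a gap at each of its points.
\end{lem}
\begin{proof}
Choose a non-zero $f\in\OO_{Y,y}$ that vanishes at all $k$-points of a Zariski neighbourhood of $y$. Let $f_e$ be its homogeneous term of lowest degree $e$ in the local parameters. Take a place $w$ above a prime $\ell$, and a non-empty compact open set $B\subset k_w^d$ on which $f_e$ has no zero. Then $f(\ell^jb)=\ell^{je}(f_e(b)+O(\ell^j))$ is non-zero for all $b\in B$ when $j$ is large.
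\end{proof}

The next construction combines the method of Godeaux and Serre with the use of the Satake compactification as in \cite{To}.

\begin{prop} \label{siegel}
For $g\geq3$ there is a nice surface $Y$ over $\QQ$ such that $Y(\QQ)\neq\emptyset$, $\pi_1(Y(\CC))\simeq\Symp_{2g}(\ZZ)$, and $Y(k)$ is not Zariski dense for any number field $k$.
\end{prop}
\begin{proof}
Fix a principally polarised abelian variety $A_0$ of dimension $g$ over $\QQ$. Let $\mathcal A$ be the fine moduli space of principally polarised abelian varieties $A$ with a symplectic isomorphism $A[3]\simeq A_0[3]$. It is smooth and geometrically connected, and has a $\QQ$-point. Let $\mathcal A^*$ be the normalisation in $\mathcal A$ of the Satake compactification of the coarse moduli space \cite[V.2]{FC}. It is projective, and $\mathcal A^*\setminus\mathcal A$ has codimension $g$. The finite group scheme $G=\Symp(A_0[3])$ acts on $\mathcal A^*$.

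Let $V$ be the sum of three copies of the regular representation of $G$. Then $G$ acts freely on an open set $U\subset\PP(V)$ whose complement has codimension at least $3$. Put $Q=(\mathcal A^*\times\PP(V))/G$ and $Q^\circ=(\mathcal A\times U)/G$. The variety $Q^\circ$ is smooth and has a $\QQ$-point $y$, and its complement in the projective variety $Q$ has codimension at least $3$. The manifold $Q^\circ(\CC)$ is the quotient of the product of the Siegel space and the simply connected manifold $U(\CC)$ by a free action of $\Symp_{2g}(\ZZ)$. So this group is its fundamental group.

A general two-dimensional linear section $Y$ of $Q$ through $y$ is transversal and contained in $Q^\circ$. The linear sections with these two properties form a smooth proper family over an open subset of a Grassmannian. Hence the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM} shows that $Y$ is nice and that $\pi_1(Y(\CC))=\pi_1(Q^\circ(\CC))$.

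Let $Y'\subset\mathcal A\times U$ be the inverse image of $Y$. It is a geometrically connected finite \'etale cover of $Y$. The map $Y'\to\mathcal A$ is not constant, since it induces an isomorphism of infinite fundamental groups. By the Chevalley--Weil theorem $Y(k)$ lifts to $Y'(k')$ for some finite extension $k'/k$. As $Y'$ is projective, the abelian varieties attached to the points of $Y'(k')$ have good reduction outside a fixed finite set of places. By Faltings \cite[Satz 6]{F1} the image of $Y'(k')$ in $\mathcal A$ is finite. Thus $Y(k)$ is not dense.
\end{proof}

For a general fundamental group we replace Faltings' theorem by a count of cubic fields. As before, $K_w'$ denotes the unramified quadratic extension of $K_w$.

\begin{lem} \label{cubic}
Let $K$ be a totally imaginary number field with $s$ places above $3$, and let $S$ be a finite set of finite places containing them. Let $\mathcal C$ be a set of families $(C_v)_{v|3}$ of cubic \'etale $K_v$-algebras such that
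$$2^s|\mathcal C|<3^{[K:\QQ]/2}.$$
Then there is a quadratic extension $L/K$, inert at all places of $S$, which is not the quadratic resolvent of any cubic field extension $C/K$ such that
\begin{enumerate}
\item $(C\otimes K_v)_{v|3}$ belongs to $\mathcal C$;
\item $C\otimes K_w\simeq K_w\times K'_w$ for $w\in S$, $w\nmid3$;
\item no place outside $S$ is totally ramified in $C$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the Davenport--Heilbronn theorem over $K$, due to Datskovsky and Wright \cite{DW}, in the form given in \cite[Thm.~2]{BSW}. For $i=2,3$, count the extensions of $K$ of degree $i$ with Galois group $S_i$ and discriminant of norm at most $x$, with weight $1/|\Aut|$. Require the completions to lie in given sets $\Lambda_w$, where for almost all $w$ the set $\Lambda_w$ contains all algebras with squarefree discriminant. The count is asymptotic to $c_K\,x\prod_wm_w$, where $c_K>0$ depends only on $K$ and
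$$m_w=(1-\mathrm Nw^{-1})\sum_{A\in\Lambda_w}\frac{|\Disc(A/K_w)|_w}{|\Aut(A/K_w)|}$$
for finite $w$. At a complex place $m_w=1/i!$.

Fix $(C_v)\in\mathcal C$. We compare the cubic fields $C$ that have these completions and satisfy (2) and (3) with the quadratic fields inert at $S$. If $L$ is the resolvent of $C$ and is inert at $S$, then $\Disc(C/K)=\Disc(L/K)\prod_{v|3}\Disc(C_v/K_v)$.

At a finite place outside $S$ the two masses agree: the unramified algebras contribute $1$ to each sum, and the ramified ones correspond by $A\mapsto K_w\times A$. They also agree at the places in (2). At $v|3$ the ratio of the cubic mass to the quadratic mass is at most $2|\Disc(C_v/K_v)|_v$, and at a complex place it is $1/3$. The discriminant factors at $v|3$ cancel against the change in the bound $x$. So, among the quadratic fields inert at $S$, the resolvents of our cubic fields have upper density at most $2^s3^{-[K:\QQ]/2}$. It remains to sum over $\mathcal C$.
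\end{proof}

\begin{thm} \label{gap}
Let $Y$ be a nice variety over a number field $k_0$ such that $\pi_1(Y(\CC))$ has a complex representation with infinite image. Then there is a finite extension $L/k_0$ such that $Y(L)$ has a gap at some point.
\end{thm}
\begin{proof}
Let $p=3$, and take $n$ and $y$ as in Corollary \ref{point}. We use the notation of Section \ref{loc}, and put $h=|P/P_1|$.

\smallskip

{\em The field $K$.} Choose a finite extension $K/k_0$ such that $y\in Y(K)$ and (\ref{e2}) holds. Proposition \ref{good} applies to $K_v$ for every $v|3$. By Kummer theory and weak approximation, given finite $3$-extensions of these $K_v$ are contained in the completions of some finite Galois $3$-extension of $K$. So after enlarging $K$ we can assume that for every $v|3$ the field $K_v$ is good and
\begin{equation}
3^{[K_v:\QQ_3]/2}>2(h+1). \label{e3}
\end{equation}
Fix embeddings $\ovl\QQ\to\ovl K_v$ and put $N_v=N_{K_v}\subset\Gamma_K$. Let $\Sigma_v\subset Y(K_v')$ and $c_v:N_v\to M$ be the sector and the leading term in the definition of a good field.

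Let $S$ be a finite set of finite places of $K$ containing the divisors of $3h$, outside of which $Y$ has good reduction. For $w\notin S$ the order of $P$ is prime to the residue characteristic. By specialisation \cite[X]{SGA1}, the map $\pi_1(\ovl Y)\to P$ therefore factors through the fundamental group of the smooth projective model of $Y$ over the strict henselisation at $w$. Since points of $Y$ extend to this model, the inertia groups outside $S$ act trivially on $P$, and all cocycles $\phi_x$ are trivial on them. In particular, $\Gamma_K$ acts on $P$ and $M$ through $\Gal(K_S/K)$, where $K_S$ is the maximal pro-$3$ extension of $K$ unramified outside $S$.

\smallskip

{\em The field $L$.} By a {\em pattern} we mean a family $e=(e_v)_{v|3}$ in which each $e_v:N_v\to M$ is zero or a $P$-conjugate of $c_v$. There are at most $(h+1)^s$ patterns, where $s$ is the number of places above $3$. Let $I_e\subset M$ be the $\Gamma_K$-submodule generated by the images of the $e_v$. It is finite, and $\Gamma_K$ acts on it through a $3$-group. So we can fix a $\Gamma_K$-invariant linear form $\lambda_e:I_e\to\FF_3$ which is non-zero if $I_e\neq0$.

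Let $\chi_v$ be the character of $K'_v/K_v$. The group $\Gamma_{K_v}/N_v$ has a central element of order $2$ that acts on $\FF_3(\chi_v)$ by $-1$, so its cohomology with these coefficients vanishes. Hence restriction embeds $H^1(K_v,\FF_3(\chi_v))$ into $\Hom(N_v,\FF_3)$. A class in this subgroup defines an action of $\Gamma_{K_v}$ on $\FF_3$ by affine maps, and so a cubic \'etale algebra. Thus each pattern $e$ for which all the $\lambda_e\circ e_v$ lie in these subgroups defines a family of cubic algebras $(C_v)_{v|3}$. Let $\mathcal C$ be the set of these families. By (\ref{e3}) it satisfies the inequality of Lemma \ref{cubic}. Let $L$ be given by that lemma, and let $\chi$ be the character of $L/K$. Then $L_v=K'_v$ for $v|3$.

\smallskip

{\em The sectors.} For $x\in Y(L)$ the reduction of $\phi_x$ modulo $P_1$ is a homomorphism $\Gamma_L\to P/P_1$, unramified outside $S$. It describes the fibre at $x$ of a $P/P_1$-torsor over $Y$ whose fibre at $y$ is split. By Hermite's theorem there are finitely many such homomorphisms. For each non-trivial one choose a finite place $w\nmid3$ of $L$ at which it is non-trivial. At each of these places choose a sector $\Sigma_w\subset Y(L_w)$ so small that the fibres of the torsor over its points are split.

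Suppose that $x\in Y(L)$ lies in these $\Sigma_w$ and in $\Sigma_v$ for all $v|3$. We derive a contradiction.

\smallskip

{\em The cubic field attached to $x$.} By the choice of the $\Sigma_w$, the cocycle $\phi_x$ takes values in $P_1$. Its restriction to $N=\Gamma_{LK_S}$ is a homomorphism. It is non-trivial, because $N$ contains the groups $N_v$. Let $c:N\to M$ be its leading term. Since $P_1$ acts trivially on $P_j/P_{j+1}$, we have
$$c(g\gamma g^{-1})=g\cdot c(\gamma)\qquad(g\in\Gamma_L,\ \gamma\in N).$$
As $\Gamma_L$ surjects onto $\Gal(K_S/K)$, the image $I=c(N)$ is a non-zero finite $\Gamma_K$-module. Since $x\in\Sigma_v$, the restrictions $e_v=c|_{N_v}$ form a pattern $e$, and $I_e\subset I$.

If $I_e=I$, put $\lambda=\lambda_e$. Otherwise let $\lambda$ be a non-zero invariant linear form on $I$ that vanishes on $I_e$. Then $\psi=\lambda\circ c:N\to\FF_3$ is a non-zero homomorphism, invariant under $\Gamma_L$ and unramified outside $S$. Its restrictions to the $N_v$ are those attached to the pattern $e$ in the first case, and to the zero pattern in the second.

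Let $\sigma\in\Gamma_{K_S}\setminus N$. The character $\psi+\psi^\sigma$ extends to a character $\Gamma_{K_S}\to\FF_3$ unramified outside $S$, which is zero by the maximality of $K_S$. Hence $\psi$ is a $\Gamma_K$-equivariant homomorphism $N\to\FF_3(\chi)$. As in the local case, the cohomology of $\Gamma_K/N$ with coefficients in $\FF_3(\chi)$ vanishes. So $\psi$ is the restriction of a non-zero class in $H^1(K,\FF_3(\chi))$.

This class defines a cubic field extension $C/K$ with resolvent $L$. It satisfies condition (1) of Lemma \ref{cubic} by the construction of $\mathcal C$, and condition (3) because $\psi$ is unramified outside $S$. For $w\in S$, $w\nmid3$, the character $\chi$ is non-trivial at $w$ and $\mu_3\subset K_w$. So $H^1(K_w,\FF_3(\chi))=0$ by local duality and the Euler characteristic formula, which gives (2). This contradicts the choice of $L$.
\end{proof}

\section{The Hasse principle} \label{HP}

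Let $k$ be a number field. An adelic point of $X$ belongs to $X(\A_k)^{\et,\Br}$ if, for every torsor over $X$ under a finite $k$-group scheme, it lifts to the Brauer--Manin set of some twist of this torsor.

Harpaz and Skorobogatov \cite[\S3, Prop.~3.1]{HS} constructed a reduced curve $D\subset\PP^1_k\times\PP^1_k$ such that
\begin{equation}
D(k)=\emptyset,\qquad D(\A_k)\text{ is infinite},\qquad\Br(D)=\Br(k). \label{e4}
\end{equation}
Geometrically $D$ is a union of fibres of the two projections, and both kinds occur. So it is an ample divisor whose singularities are nodes. We shall place $D$ on a surface that has no rational points and has a given fundamental group.

By the Lefschetz theorem, a smooth ample divisor in a nice variety of dimension at least $3$ is nice and has the same topological fundamental group. The next lemma supplies such divisors. It is a Bertini theorem in the style of \cite{AK}, with local conditions added; compare \cite{P1}.

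\begin{lem} \label{bertini}
Let $W$ be a nice $k$-variety of dimension at least $3$. Let $Z\subset W$ be a finite subscheme or a reduced curve, with tangent spaces of dimension at most $2$. Let $T$ be a finite set of finite places, and for $w\in T$ let $U_w\subset W(k_w)$ be an open set containing $Z(k_w)$. Then $Z$ lies in a smooth ample divisor $W'\subset W$ with $W'(k_w)\subset U_w$ for all $w\in T$.
\end{lem}
\begin{proof}
Choose a very ample sheaf $\OO(1)$ such that $\mathcal I_Z(1)$ is generated by global sections $f_1,\ldots,f_r$. A general element of $H=H^0(W,\mathcal I_Z(r))$ defines a divisor that is smooth outside $Z$. To be singular at a geometric point $z\in Z$ imposes $\dim W-\dim T_zZ$ conditions on $H$. This number is always positive, and it is at least $2$ for all but finitely many $z$. So the general divisor is smooth.

For $w\in T$ let $\nu_w$ be the norm form of an extension of $k_w$ of degree $r$. The zero set of $\nu_w(f_1,\ldots,f_r)\in H\otimes k_w$ in $W(k_w)$ is $Z(k_w)$. Thus the sections without zeros on the compact set $W(k_w)\setminus U_w$ form a non-empty open subset of $H\otimes k_w$. We conclude by weak approximation in $H$.
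\end{proof}

We first turn a gap into an isolated rational point.

\begin{prop} \label{isolate}
Let $Y$ be a nice $k$-variety such that $Y(k)$ has a gap at $y$. Then there is a morphism $Y_1\to Y$ from a nice surface, inducing an isomorphism of topological fundamental groups, with the following property. For some $y_1\in Y_1(k)$ and some finite set $T$ of finite places, there are open neighbourhoods $\Omega_w\subset Y_1(k_w)$ of $y_1$, $w\in T$, such that $y_1$ is the only $k$-point lying in all of them.
\end{prop}
\begin{proof}
Let the gap be given by local parameters $t_1,\ldots,t_d$ and sectors $\Sigma_w=\bigcup_{j\geq j_w}\ell_w^jB_w$ for $w\in T$. Necessarily $d\geq1$. Choose $\xi\in k^d$ lying in all the $B_w$, and a binary quadratic form $q$ over $k$ that is anisotropic at all $w\in T$. Each $B_w$ is stable under an open subgroup $H_w\subset\OO_w^*$. Let $m\geq1$ be a multiple of the orders of the finite groups $k_w^*/\ell_w^\ZZ H_w$.

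Let $s=(s_1,s_2)$ be affine coordinates on $\PP^2$. Consider the finite subscheme $Z\subset Y\times\PP^2$, supported at $y_1=(y,0)$, given by
$$t_i=\xi_i\,q(s)^m\quad(i=1,\ldots,d),\qquad(s_1,s_2)^{2m+1}=0.$$
Its ring of functions is $k[s_1,s_2]/(s_1,s_2)^{2m+1}$. Applying Lemma \ref{bertini} $d$ times, without local conditions, we get a nice surface $Y_1\subset Y\times\PP^2$ that contains $Z$ and has the same fundamental group as $Y$.

The functions $s_1,s_2$ are local parameters on $Y_1$ at $y_1$, and on $Y_1$ we have $t=q(s)^m\xi+O(|s|^{2m+1})$. For $w\in T$ the ratio $|q(s)|/|s|^2$ is bounded below on $k_w^2\setminus\{0\}$ by a positive constant. Hence
$$t=q(s)^m\big(\xi+O(|s|)\big).$$
For small $s\neq0$ the second factor lies in $B_w$, and the first lies in $\ell_w^jH_w$ with $j\geq j_w$. So $y_1$ has a neighbourhood $\Omega_w$ such that $\Omega_w\setminus\{y_1\}$ maps into $\Sigma_w$. The proposition follows from the definition of a gap.
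\end{proof}

\begin{prop} \label{surface}
Let $Y$ be a nice $k$-variety such that $Y(k)$ has a gap at some point. Then there is a morphism $X\to Y$ from a nice surface over $k$, inducing an isomorphism of topological fundamental groups, such that $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}$ is infinite.
\end{prop}
\begin{proof}
Take $Y_1$, $y_1$, $T$ and $\Omega_w$ from Proposition \ref{isolate}. Put $Q=\PP^1\times\PP^1$, let $r\in H^0(Q,\OO(D))$ be an equation of $D$, and let $\mathcal L$ be a very ample sheaf on $Y_1$. Consider the sections of the ample sheaf $\mathcal L\boxtimes\OO(D)$ on $Y_1\times Q$ whose restriction to $\{y_1\}\times Q$ is a scalar multiple of $r$. They include all products $f\otimes r$, and all products $f\otimes r'$ with $f(y_1)=0$.

So the base locus of this linear system is the curve $\{y_1\}\times D$, which we identify with $D$. At each point of $D$ the differentials of the sections $f\otimes r'$ span a space of dimension $2>\dim D$. Hence a general member $W$ is a smooth threefold. It has the same fundamental group as $Y_1$, and its fibre over $y_1$ is $D$.

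By Lemma \ref{bertini} there is a smooth ample divisor $X\subset W$ containing $D$ such that $X(k_w)$ maps into $\Omega_w$ for all $w\in T$. The map $X\to Y_1$ induces an isomorphism of topological fundamental groups. A $k$-point of $X$ would map to $y_1$, and so would lie on $D$. Thus $X(k)=\emptyset$.

We finish as in \cite[Thm.~3.4]{HS}. The map $X\to Y_1$ also induces an isomorphism of \'etale fundamental groups. So every torsor $X'\to X$ under a finite $k$-group scheme is the pullback of a torsor over $Y_1$. After twisting, the latter has a $k$-point above $y_1$. Then $X'\to X$ has a section over $D$. By (\ref{e4}) this section maps $D(\A_k)=D(\A_k)^{\Br}$ into $X'(\A_k)^{\Br}$. Hence $X(\A_k)^{\et,\Br}$ contains the infinite set $D(\A_k)$.
\end{proof}

We can now deduce the two main results.

\begin{thm} \label{main}
Let $\pi$ be the fundamental group of a smooth connected complex projective variety, and suppose that $\pi$ has a complex representation with infinite image. Then there are a number field $k$ and a nice surface $X$ over $k$ such that
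$$\pi_1(X(\CC))\simeq\pi,\qquad X(k)=\emptyset,\qquad X(\A_k)^{\et,\Br}\text{ is infinite}.$$
If $\pi=\pi_1(Y(\CC))$ for a nice variety $Y$ over a number field $k_0$, one can take $k\supset k_0$, with the isomorphism induced by a morphism $X\to Y_k$.
\end{thm}
\begin{proof}
By spreading out and Ehresmann's theorem, every smooth complex projective variety is diffeomorphic to one defined over a number field. So $Y$ exists. Now apply Theorem \ref{gap} and Proposition \ref{surface}.
\end{proof}

\begin{thm} \label{every}
For every number field $k$ and every $g\geq3$ there is a nice surface $X$ over $k$ such that $\pi_1(X(\CC))\simeq\Symp_{2g}(\ZZ)$, the set $X(k)$ is empty, and $X(\A_k)^{\et,\Br}$ is infinite. We have $H_1(X(\CC),\ZZ)=0$, and every connected finite \'etale cover of $\ovl X$ has trivial Albanese variety. If $g\geq5$, every such cover other than $\ovl X$ has degree at least $g$.
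\end{thm}
\begin{proof}
The surface is obtained from Proposition \ref{siegel}, Lemma \ref{nondense} and Proposition \ref{surface}. The group $\Symp_{2g}(\ZZ)$ is perfect. By Kazhdan's property (T), its subgroups of finite index have finite abelianisation.

Let $g\geq5$, and let $\Symp_{2g}(\ZZ)$ act on a set with fewer than $g$ elements. The alternating group $A_g\subset\SL_g(\ZZ)\subset\Symp_{2g}(\ZZ)$ acts trivially. So all elementary matrices $e_{ij}$ act in the same way, and the relation $e_{13}=[e_{12},e_{23}]$ shows that $\SL_g(\ZZ)$ acts trivially. Hence the transvections $\tau_v$, for primitive $v$ in the Lagrangian $\ZZ^g$, all act in the same way. For three basis vectors $a,b,c$ we have $\tau_{a+b+c}\tau_a\tau_b\tau_c=\tau_{a+b}\tau_{a+c}\tau_{b+c}$, so they act trivially. Their conjugates generate $\Symp_{2g}(\ZZ)$, which proves the last statement.
\end{proof}

\begin{rem} \label{limits}
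Theorem \ref{main} does not allow one to prescribe $k$. It also says nothing about groups all of whose complex representations have finite image. These include the finite groups, and the infinite groups without finite quotients announced in \cite{HW}.

For such groups we obtain only a reduction. By Lemma \ref{nondense} and Proposition \ref{surface}, it is enough to find one nice variety with the given fundamental group whose set of rational points is non-empty and not Zariski dense. For example, the Bombieri--Lang conjecture for the Fermat quintic surface over $k$ would give a simply connected surface over $k$ with no rational point and with infinite Brauer--Manin set. We have no unconditional simply connected example.
\end{rem}

\end{document}
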